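\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbf R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\orth}{\mathrm O}
\newcommand{\Us}{U^\star}
\newcommand{\Un}{U^\star_n}
\newcommand{\dfr}{d_{\mathrm{frame}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Wasserstein approximation of measures via orthogonal frames:\\ dimension-free and minimax optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

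\begin{abstract}
Approximating a measure on $\RR^d$ by one carried by $d$ orthogonal lines leads to a nonsmooth problem on the orthogonal group. D\'iaz, Garc\'ia Trillos, L\'opez-Casta\~no and Yang showed that its empirical minimizers converge at the rate $\log n/\sqrt n$, with a prefactor polynomial in $d$, under smoothness, tail and margin assumptions. We determine the optimal rate. If the population objective grows quadratically with modulus $m$ and the fourth moment $M_4$ is finite, then every empirical minimizer has error $O(m^{-1}\sqrt{M_4/n})$. The constant is absolute, there is no logarithm, and a minimax lower bound matches for all $n$, $d$ and $m$. For Gaussian mixtures with noise level $\tau\lesssim d^{-1/2}$, the earlier bound $\widetilde O(\sqrt{d^7/n})$ becomes $O(\tau\sqrt{d^3/n})$ plus a term exponentially small in $n/d$, and this is also optimal. The main tool is a chaining argument in which a frame is described, at each scale, through a random hash of its axes.
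\end{abstract}

\section{Introduction}

Many methods in unsupervised learning look for a basis in which each observation has one dominant coordinate. D\'iaz, Garc\'ia Trillos, L\'opez-Casta\~no and Yang \cite{DGLY} formulated this search as a projection in Wasserstein space and proved a convergence rate for the resulting estimator. They did not expect their dependence on the dimension to be optimal. This paper finds the optimal one.

\paragraph{The problem} Let $d\ge2$ and $U=[u_1,\dots,u_d]\in\orth(d)$. The squared distance from $x\in\RR^d$ to the union of the axes of $U$ is
\[
\ell(x,U)=\|x\|^2-\|U^\top x\|_\infty^2 .
\]
Given i.i.d.\ samples $x_1,\dots,x_n\sim\mu$, put
\[
\Ec(U)=\EE_{X\sim\mu}\,\ell(X,U)\qquad\text{and}\qquad \Ec_n(U)=\frac1n\sum_{i=1}^n\ell(x_i,U).
\]
Then $\Ec(U)$ is the squared $2$-Wasserstein distance from $\mu$ to the measures supported on those axes \cite{DGLY}. We ask how far a minimizer $\Un$ of $\Ec_n$ is from a minimizer $\Us$ of $\Ec$. The error is measured by $\dfr$, the geodesic distance modulo signed permutations of the columns.

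\paragraph{The challenge} Theorem 1 of \cite{DGLY} gives, for large $n$ and with high probability,
\begin{equation}\label{eq:old}
\dfr(\Un,\Us)\lesssim\frac{L+Kd+KC_{\rm mar}d^2}{m}\cdot\frac{\log n}{\sqrt n}.
\end{equation}
Here $\Ec$ is $m$-strongly convex and $L$-smooth near $\Us$, the variable $\|X\|^2$ is $K$-sub-exponential, and $C_{\rm mar}$ bounds the mass near ties between axes. The proof counts the samples whose nearest axis switches.

One can avoid switching by comparing values of the loss instead of gradients. General tools for this still pay for the dimension. Covering $\orth(d)$ costs a factor $d$, and direct vector contraction costs $\sqrt d$. Arguments that use only Lipschitz continuity in $\ell_\infty$ must lose at least $\sqrt{\log d}$. To see this, index $d=2^n$ coordinates by the subsets $I\subseteq[n]$ and let $\phi_i(a)=\max_{I\ni i}|a_I|$. For random signs $\zeta_i$,
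\[
\EE\sup_{\|a\|\le1}\sum_i\zeta_i\phi_i(a)\ge \frac n2=\frac12\sqrt{n\log_2d}.
\]
A dimension-free bound therefore has to use more of the structure of $\ell$.

\paragraph{Statistical complexity} We use two further facts: $\ell$ ignores the labels of the axes, and a unit vector has at most $t^{-2}$ coordinates of size $t$ or more. At accuracy $\epsilon$, these allow us to replace the $d$ axes by $\mathrm{poly}(1/\epsilon)$ random signed sums of them. The result is the following.

\begin{theorem}[Optimal rate -- informal version of Theorems \ref{thm:main} and \ref{thm:lower}]
Suppose that $M_4=\EE\|X\|^4<\infty$ and that $\Ec(U)-\Ec(\Us)\ge\frac m2\dfr(U,\Us)^2$ for all $U$. Then, for all $n$ and $d$,
\[
\EE\,\dfr(\Un,\Us)^2\le C\min\Bigl\{d,\ \frac{M_4}{m^2n}\Bigr\}
\]
with an absolute constant $C$, and no estimator does better in the worst case. If the growth is only local, as in \cite{DGLY}, the same rate holds in probability for large $n$.
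\end{theorem}

Compared with \eqref{eq:old}, the powers of $d$ and the logarithm are gone. So are the smoothness, margin and sub-exponential hypotheses. For the Gaussian mixtures of \cite{DGLY} with noise level $\tau\asymp d^{-1/2}$, the bound \eqref{eq:old} is $\widetilde O(\sqrt{d^7/n})$ and requires $n\gtrsim d^4\log d$. We obtain $O(d/\sqrt n)$ for every $n$. Theorem \ref{thm:gmm} also gives the optimal dependence on $\tau$ throughout their range $\tau^2\lesssim1/d$.

Our constants are large, and we do not address the computation of $\Un$. We also leave open the optimal rate for Gaussian mixtures with $\tau^2\gg1/d$.

\paragraph{Outline} Section \ref{sec:prelim} fixes notation, Section \ref{sec:ass} states the assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:analysis} derives the upper bounds from a few supporting statements. The appendices prove those statements and the lower bounds.

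\subsection{Related work}

\paragraph{Frame recovery} The closest work is \cite{DGLY}. Besides \eqref{eq:old}, it shows that a locally initialized stochastic gradient method attains $\widetilde O(d/\sqrt n)$ for Gaussian mixtures. By Theorem \ref{thm:gmm}, that rate is optimal up to logarithms when $\tau\asymp d^{-1/2}$. We borrow from \cite{DGLY} the row defect and the rowwise comparison of Gaussian energies. Minimax lower bounds for unconstrained dictionaries appear in \cite{JEG}.

\paragraph{Lipschitz losses} For fixed $d$, the rate $n^{-1/2}$ for a Lipschitz loss with quadratic growth is classical \cite[Corollary 5.53]{vdV}. Vector contraction is due to \cite{Maurer}, and \cite{LDZK} obtains logarithmic dependence on the number of coordinates for $\ell_\infty$-Lipschitz losses. Levrard \cite{Levrard} proves fast rates for $k$-means in Hilbert space under a margin condition, with constants that depend on $k$.

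\paragraph{Projective clustering} For bounded data, the excess risk of fitting $k$ points or $k$ lines is at most $\sqrt{k/n}$ times logarithmic factors \cite{FMN,BLST,AC}. We remove those factors for orthogonal lines. Our lower bound uses independent blocks, as in \cite{BLL}.

\paragraph{Chaining} Lemma \ref{lem:chain} is a form of PAC-Bayesian chaining \cite{AB}. Appert and Catoni \cite{AC} chain along Gaussian perturbations, and Liu \cite{Liu} develops the related rate--distortion bound. The random signed sums are the CountSketch of \cite{CCF}. Our summation over scales is in the spirit of van Handel's interpolation method \cite{vH}, and quadratically penalized suprema come from \cite{LRS}. The new ingredient is the two-stage description of a frame in Lemma \ref{lem:code}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $A^+$ for the pseudoinverse. The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. Throughout, $\Un$ is any measurable minimizer of $\Ec_n$.

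\paragraph{Distances between frames} Let $d_g$ be the geodesic distance on $\orth(d)$ for the Frobenius metric. With $R$ ranging over signed permutation matrices and $v_j$ the columns of $V$, define
\[
\dfr(U,V)=\min_Rd_g(UR,V),\qquad\delta(U,V)=\min_R\|UR-V\|_F,\qquad D(U,V)=\sum_{j=1}^d\ell(v_j,U).
\]

\begin{lemma}\label{lem:dist}
For every pair $U,V\in\orth(d)$, we have $D\le\delta^2\le\min\{4D,2d\}$ and $\delta^2\le\dfr^2\le5\delta^2$. Moreover, $|\ell(x,U)-\ell(x,V)|\le\|x\|^2\min\{1,2\delta\}$ for all $x$.
\end{lemma}

The proof is in Appendix \ref{app:aux}.

\paragraph{Standard inequalities} We use the Donsker--Varadhan inequality $\EE_Q\phi\le\KL(Q\|P)+\log\EE_Pe^\phi$. For $X,Y\succeq0$, we use
\[
\log\det(I+X+Y)\le\log\det(I+X)+\log\det(I+Y).
\]
We also use that the average $\bar Y$ of $n$ independent copies of $Y\ge0$ satisfies
\begin{equation}\label{eq:lowertail}
\PP(\bar Y\le\EE Y-t)\le\exp\bigl(-nt^2/(2\EE Y^2)\bigr).
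\end{equation}

\section{Assumptions}\label{sec:ass}

\begin{assumption}[Fourth moment]\label{ass:mom}
For $X\sim\mu$, we have $M_4:=\EE\|X\|^4<\infty$.
\end{assumption}

\begin{assumption}[Quadratic growth]\label{ass:growth}
There are $\Us\in\orth(d)$, $m>0$ and $\rho\in(0,\infty]$ such that
\[
\Ec(U)-\Ec(\Us)\ge\min\Bigl\{\frac m2\dfr(U,\Us)^2,\ \rho\Bigr\}\qquad\text{for all }U\in\orth(d).
\]
We call the growth \emph{global} if $\rho=\infty$.
\end{assumption}

The local strong convexity and sublevel set containment assumed in \cite{DGLY} imply Assumption \ref{ass:growth} with the same $m$ and $\rho$. Our assumptions allow $\mu$ to have atoms, including atoms at ties. The model studied in \cite{DGLY} is the following.

\begin{example}[Balanced Gaussian mixture]\label{ex:gmm}
Let $X=S_J\,u_J^\star+\tau Z$, where $u_j^\star$ are the columns of $\Us$. Here $J$ is uniform on $[d]$, $S_j\sim N(0,\sigma_j^2)$ with $0<\sigma_-\le\sigma_j\le\sigma_+$, $Z\sim N(0,I_d)$, and all these variables are independent.
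\end{example}

\begin{proposition}[Gaussian mixtures have global growth]\label{prop:growth}
In Example \ref{ex:gmm}, if $0<\tau^2\log^3(ed)\le c\sigma_-^2$, then Assumption \ref{ass:growth} holds with $m=\sigma_-^2/(20d)$ and $\rho=\infty$.
\end{proposition}

The proof is in Appendix \ref{app:gmm}.

\section{Main results}\label{sec:main}

\paragraph{Empirical risk minimization} The first result holds for all $d\ge2$ and $n\ge1$.

\begin{theorem}[Convergence rate of empirical minimizers]\label{thm:main}
Let Assumption \ref{ass:mom} hold.
\begin{enumerate}
\item \textbf{(No growth condition)} We have $\EE\,\Ec(\Un)-\min\Ec\le C\sqrt{dM_4/n}$.
\item \textbf{(Global growth)} Under Assumption \ref{ass:growth} with $\rho=\infty$,
\[
\EE\,\dfr(\Un,\Us)^2\le\frac{CM_4}{m^2n}\qquad\text{and}\qquad\EE\,\Ec(\Un)-\Ec(\Us)\le\frac{CM_4}{mn}.
\]
\item \textbf{(Local growth)} Under Assumption \ref{ass:growth}, for every $t>0$,
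\[
\PP\bigl(\dfr(\Un,\Us)>t\bigr)\le\frac{CM_4}{n}\Bigl(\frac1{m^2t^2}+\frac d{\rho^2}\Bigr).
\]
\item \textbf{(Sub-exponential tails)} Suppose Assumption \ref{ass:growth} holds and $\EE e^{\|X\|^2/K}\le2$. Let $\beta\in(0,1)$ and $u=\log(2/\beta)$. If $n\ge u+CK^2(d+u)/\rho^2$, then with probability at least $1-\beta$,
\[
\dfr(\Un,\Us)\le\frac{CK}{m}\sqrt{\frac un}.
\]
\end{enumerate}
\end{theorem}

Part 4 applies under the hypotheses of \eqref{eq:old}. It also lowers the sample size needed for localization from order $K^2d^2/\rho^2$, times a logarithm, to order $K^2d/\rho^2$.

\paragraph{Optimality} By scaling, it suffices to consider $M_4=1$. Then $0\le\Ec\le1$, so global growth forces $m\le C/d$. The next theorem covers this whole range up to a constant.

\begin{theorem}[Minimax lower bounds]\label{thm:lower}
Let $d\ge2$, $n\ge1$ and $0<m\le c/d$. For every estimator $\widehat U$ there is a measure on the unit sphere, with global growth of modulus $m$, such that
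\[
\EE\,\dfr(\widehat U,\Us)^2\ge c\min\Bigl\{d,\frac1{m^2n}\Bigr\}.
\]
For every estimator there is also a measure on the unit sphere with $\EE\,\Ec(\widehat U)-\min\Ec\ge c\min\{1,\sqrt{d/n}\}$.
\end{theorem}

\paragraph{Gaussian mixtures} When the noise is small, the empirical minimizer improves with it.

\begin{theorem}[Minimax rate for Gaussian mixtures]\label{thm:gmm}
Fix $\sigma_-$, $\sigma_+$ and $b_+>0$. There are $d_0,C,c$, depending only on these, with the following property. In Example \ref{ex:gmm}, for all $d\ge d_0$, $0<\tau^2\le b_+/d$ and $n\ge1$,
\begin{align*}
\sup_{\Us}\EE\,\dfr(\Un,\Us)^2&\le C\min\Bigl\{d,\ \frac{\tau^2d^3}{n}+de^{-cn/d}\Bigr\},\\
\inf_{\widehat U}\sup_{\Us}\EE\,\dfr(\widehat U,\Us)^2&\ge c\min\Bigl\{d,\ \frac{\tau^2d^3}{n}+de^{-4n/d}\Bigr\}.
\end{align*}
\end{theorem}

The exponential term accounts for axes that are rarely or never sampled. Appendix \ref{app:lower} proves the lower bounds in both theorems.

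\section{Analysis}\label{sec:analysis}

For a reference frame $U_0$ and $\lambda>0$, define
\[
\Delta_n(U)=(\Ec-\Ec_n)(U)-(\Ec-\Ec_n)(U_0),\qquad
W_\lambda=\sup_{U\in\orth(d)}\bigl\{\Delta_n(U)-\lambda\,\delta(U,U_0)^2\bigr\}\ge0 .
\]
All our upper bounds rest on the following estimate.

\begin{proposition}[Dimension-free deviation bound]\label{prop:dev}
Under Assumption \ref{ass:mom}, $\EE W_\lambda\le CM_4/(\lambda n)$ for all $U_0$ and $\lambda>0$.
\end{proposition}

\subsection{Chaining with randomized descriptions}

Let $\zeta$ be uniform on $\{-1,1\}^n$. The next lemma bounds $\ip\zeta f$ by the cost of describing $f$ at every scale.

\begin{lemma}[Chaining]\label{lem:chain}
Let $s_k=4^{1-k}s_1>0$, and let $P_1,P_2,\dots$ be probability measures on $\RR^n$. There is a function $\Xi(\zeta)$ with $\EE\,\Xi\le0$ such that, for all $f\in\RR^n$ and all probability measures $Q_1,Q_2,\dots$ on $\RR^n$,
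\[
\ip\zeta f\le\Xi(\zeta)+\frac{\|f\|^2}{s_1}+5\sum_{k\ge1}\Bigl(s_k\KL(Q_k\|P_k)+\frac{\EE_{g\sim Q_k}\|g-f\|^2}{s_k}\Bigr).
\]
\end{lemma}

The proof is in Appendix \ref{app:aux}.

\subsection{Describing a frame at one scale}\label{sec:scale}

Take $U_0=I$. Fix $r>0$ and nonzero points $x_1,\dots,x_n$ with $\sum_i\|x_i\|^4=1$. Put $\nu_i=\|x_i\|^4$ and $y_i=x_i/\|x_i\|$. For $U\in\orth(d)$, let
\[
a_{ij}=\ip{u_j}{y_i},\qquad f^U_i=\ell(x_i,I)-\ell(x_i,U)=\sqrt{\nu_i}\,\Bigl(\max_ja_{ij}^2-\|y_i\|_\infty^2\Bigr).
\]
Thus $\sum_ja_{ij}^2=1$ and $\|f^U\|\le1$.

We first flatten the covariance of the data. Let
\[
H=I+r^2\sum_i\nu_iy_iy_i^\top,\qquad z_i=H^{-1/2}y_i,\qquad v_j=H^{1/2}(u_j-e_j),\qquad\Sigma=\sum_i\nu_iz_iz_i^\top .
\]
Then
\begin{equation}\label{eq:flat}
a_{ij}=y_{ij}+\ip{v_j}{z_i},\qquad\|z_i\|\le1,\qquad\tr\Sigma\le1,\qquad\Sigma\preceq r^{-2}I .
\end{equation}
Since $U-I$ has operator norm at most $2$,
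\begin{equation}\label{eq:R}
R^2:=r^2+\sum_j\|v_j\|^2\le5r^2+\|U-I\|_F^2 .
\end{equation}
For a scale $\epsilon\in\{2^{-12},2^{-13},\dots\}$, put $\theta=\epsilon^2/r^2$ and
\[
\Sigma_j=\sum_i\nu_ia_{ij}^2z_iz_i^\top,\qquad
\Sigma_{j,\epsilon}=\sum_i\nu_ia_{ij}^2\one\{a_{ij}^2\ge\epsilon\}\,z_iz_i^\top .
\]
The matrix $\Sigma_j$ is the share of the covariance seen by axis $j$, and $\sum_j\Sigma_j=\Sigma$. Finally, define
\[
\mathsf e_j(\epsilon)=\theta\,v_j^\top\Sigma_{j,\epsilon}(\Sigma_{j,\epsilon}+\theta I)^{-2}v_j,\qquad
\chi_\theta(\lambda)=\min\{\lambda^2/\theta,\sqrt{\lambda\theta}\}.
\]
Both quantities weight eigenvalues near $\theta$ most heavily, which makes them summable over the scales.

\begin{lemma}[Two-stage description]\label{lem:code}
For each scale $\epsilon$ there is a probability measure $P_\epsilon$ on $\RR^n$, not depending on $U$, with the following property. For each $U\in\orth(d)$ there is a probability measure $Q_\epsilon^U$ such that
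\[
\epsilon^2\,\KL(Q^U_\epsilon\|P_\epsilon)+\frac{\EE_{g\sim Q^U_\epsilon}\|g-f^U\|^2}{\theta}
\le C\Bigl(\epsilon^{1/3}R^2+\sum_j\mathsf e_j(\epsilon)+r^2\sum_j\tr\chi_\theta(\Sigma_j)\Bigr).
\]
\end{lemma}

The construction hashes the axes into $\epsilon^{-12}$ buckets. A first stage, of accuracy $\epsilon^{3/4}$, reveals which buckets matter for each sample, and its cost is summable over scales. A second stage refines each bucket only in the directions spanned by the samples that use it. The proof is in Appendix \ref{app:code}.

\subsection{Proof of Proposition \ref{prop:dev}}

\emph{Summing over scales.} Keep the setting of Section \ref{sec:scale}, and let $N_j(\epsilon)=(I+\Sigma_{j,\epsilon}/\theta)^{-1}$. Halving $\epsilon$ increases $\Sigma_{j,\epsilon}$ and divides $\theta$ by $4$. Hence $N_j(\epsilon/2)\preceq(I+4\Sigma_{j,\epsilon}/\theta)^{-1}$. For $x\ge0$ we have
\[
\frac{x}{(1+x)^2}\le\frac43\Bigl(\frac1{1+x}-\frac1{1+4x}\Bigr).
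\]
It follows that $\mathsf e_j(\epsilon)\le\frac43v_j^\top\bigl(N_j(\epsilon)-N_j(\epsilon/2)\bigr)v_j$, and so $\sum_\epsilon\mathsf e_j(\epsilon)\le\frac43\|v_j\|^2$. Summing two geometric series gives $\sum_\epsilon\chi_\theta(\lambda)\le4\lambda$. Therefore $\sum_\epsilon\sum_j\tr\chi_\theta(\Sigma_j)\le4\tr\Sigma\le4$.

The bounds of Lemma \ref{lem:code} thus add up to at most $CR^2$. Apply Lemma \ref{lem:chain} with the scales $s=\epsilon^2/r=r\theta$. Its first term is $\|f^U\|^2/s_1\le2^{24}r$. By \eqref{eq:R}, there is an absolute constant $C_0$ with
\[
\EE_\zeta\sup_U\Bigl\{\ip\zeta{f^U}-\frac{C_0}{r}\|U-I\|_F^2\Bigr\}\le C_0r .
\]
Since $f^U$ is invariant under signed permutations of the columns, we may replace $\|U-I\|_F$ by $\delta(U,I)$.

\emph{Symmetrization.} Now take arbitrary points and put $w^2=\sum_i\|x_i\|^4$. Discard the zero points, rotate $U_0$ to $I$, rescale, and choose $r=2C_0w/(n\lambda)$. This gives
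\[
\EE_\zeta\sup_U\Bigl\{\frac1n\sum_i\zeta_i\bigl(\ell(x_i,U_0)-\ell(x_i,U)\bigr)-\frac\lambda2\delta(U,U_0)^2\Bigr\}\le\frac{2C_0^2w^2}{\lambda n^2},
\]
which also holds trivially when $w=0$. Introduce an independent copy of the sample and give half of the penalty to each copy. The usual symmetrization then bounds $\EE W_\lambda$ by twice the expectation of the left side. Finally, $\EE w^2=nM_4$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $U_0=\Us$ be a minimizer of $\Ec$. Write $\delta$ and $\dfr$ for the distances from $\Un$ to $\Us$, and let $\mathcal X=\Ec(\Un)-\Ec(\Us)$. Since $\Ec_n(\Un)\le\Ec_n(\Us)$,
\begin{equation}\label{eq:basic}
\mathcal X\le\Delta_n(\Un)\le W_\lambda+\lambda\delta^2\qquad\text{for all }\lambda>0 .
\end{equation}

\emph{Parts 1--3.} Part 1 follows from $\delta^2\le2d$ with $\lambda=\sqrt{M_4/(dn)}$. On the event $\{\mathcal X<\rho\}$, Assumption \ref{ass:growth} gives $\frac m4\delta^2\le\mathcal X/2$. On this event, \eqref{eq:basic} yields
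\[
\frac m2\dfr^2\le\mathcal X\le2W_{m/4}.
\]
This proves part 2. By \eqref{eq:basic} again, $\mathcal X\ge\rho$ implies $W_{\rho/(4d)}\ge\rho/2$. Two applications of Markov's inequality give part 3.

\emph{Part 4.} For $r>0$, let
\[
\Psi=\sup_U\Delta_n(U),\qquad\Psi_r=\sup_U\frac{\Delta_n(U)}{r+\delta(U,\Us)^2/r}.
\]
We have $\Psi\le W_\lambda+2d\lambda$ and $\Psi_r\le W_\lambda/r+\lambda r$. Optimize over $\lambda$ and use $M_4\le2K^2$. This gives $\EE\Psi\le CK\sqrt{d/n}$ and $\EE\Psi_r\le CK/\sqrt n$.

By Lemma \ref{lem:dist}, replacing $x_i$ by $x_i'$ changes either supremum by at most $(\|x_i\|^2+\|x_i'\|^2)/n$. The increments of its Doob martingale are therefore bounded by $(\|x_i\|^2+\EE\|X\|^2)/n$. Their conditional moment generating functions are at most $\exp(Cs^2K^2/n^2)$ for $|s|\le cn/K$. Since $u\le n$, Chernoff's bound shows that, for each fixed $r$ and with probability at least $1-\beta$,
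\[
\Psi\le CK\sqrt{(d+u)/n}<\rho\qquad\text{and}\qquad\Psi_r\le\psi:=CK\sqrt{u/n}.
\]
Take $r=4\psi/m$. On this event $\mathcal X<\rho$, so $\frac m2\dfr^2\le\mathcal X\le\psi r+\frac m4\delta^2$. Hence $\dfr\le r$. \qed

\subsection{Small noise}

Near an axis, the loss is almost quadratic in $U$. Treating such points separately replaces $M_4$ by a quantity that vanishes with the noise.

\begin{proposition}[Noise-adaptive bound]\label{prop:noise}
Let Assumptions \ref{ass:mom} and \ref{ass:growth} hold with $\rho=\infty$. Put $V=\EE[\|X\|^2\ell(X,\Us)]$ and $Q=\max_j\EE\ip{u_j^\star}X^4$. Let $A\ge1$ satisfy $\max_j\EE\ip{u_j^\star}X^2\le Am$. Then
\[
\EE\,\dfr(\Un,\Us)^2\le\frac{CA^2V}{m^2n}+CAd\,e^{-cm^2n/Q}.
\]
\end{proposition}

The proof is in Appendix \ref{app:noise}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:gmm}]
For $d\ge d_0$, Proposition \ref{prop:growth} gives global growth with $m\asymp1/d$. Since $\tau^2\le b_+/d$, we have $A\le C$ and $Q\le C/d$. The inequality $\ell(X,\Us)\le\tau^2\|Z\|^2$ gives $V\le C\tau^2d$. Now apply Proposition \ref{prop:noise}, together with the trivial bound $\dfr^2\le10d$.
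\end{proof}

\appendix

\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:dist}]
The quantity $\delta^2$ is the minimum of $\sum_j2(1-|\ip{u_{\pi(j)}}{v_j}|)$ over permutations $\pi$. Thus $\delta^2\le2d$, and $1-t^2\le2(1-t)$ gives $D\le\delta^2$. The columns $v_j$ with $\ell(v_j,U)<1/2$ have distinct nearest axes. Matching them to those axes costs at most $2\ell(v_j,U)$ each. Any other column costs at most $2\le4\ell(v_j,U)$. Hence $\delta^2\le4D$.

Within a connected component of $\orth(d)$, comparing rotation angles with chords gives $\|U-V\|_F\le d_g(U,V)\le\frac\pi2\|U-V\|_F$. Suppose the best alignment for $\delta$ lies in the other component. Then $\delta\ge2$, and flipping one column gives an alignment in the right component with squared distance at most $\delta^2+4\le2\delta^2$. So $\dfr^2\le\frac{\pi^2}2\delta^2\le5\delta^2$.

The last claim follows from $0\le\ell\le\|x\|^2$ and $|\ip ux^2-\ip vx^2|\le2\|x\|^2\|u-v\|$ for unit vectors $u,v$.
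\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Let $P_0=Q_0$ be the point mass at $0$, and define
\[
Z_k(\zeta)=\EE_{(g,g')\sim P_k\otimes P_{k-1}}\exp\Bigl(\frac{\ip\zeta{g-g'}}{s_k}-\frac{\|g-g'\|^2}{2s_k^2}\Bigr).
\]
Then $0\le Z_k\le e^{n/2}$, and $\EE_\zeta Z_k\le1$ because $\cosh x\le e^{x^2/2}$. So $\Xi=\sum_ks_k(Z_k-1)$ has $\EE\,\Xi\le0$.

Write $K_k=\KL(Q_k\|P_k)$ and $D_k=\EE_{Q_k}\|g-f\|^2$. We may assume that the series in the statement converges. Then $D_k\to0$, so the mean $\bar g_k$ of $Q_k$ tends to $f$. Apply the Donsker--Varadhan inequality to $Q_k\otimes Q_{k-1}$ and use $\log Z\le Z-1$:
\[
\ip\zeta{\bar g_k-\bar g_{k-1}}\le s_k(K_k+K_{k-1})+\frac{D_k+D_{k-1}}{s_k}+s_k(Z_k-1).
\]
Sum over $k\ge1$, noting that $K_0=0$ and $D_0=\|f\|^2$.
\end{proof}

\section{Proof of Lemma \ref{lem:code}}\label{app:code}

Fix $U$ and $\epsilon$. Put
\[
t=\sqrt\epsilon,\qquad B=\epsilon^{-12},\qquad\omega_{ij}=|a_{ij}|\one\{|a_{ij}|\ge t\},\qquad\mathsf e=\sum_j\mathsf e_j(\epsilon).
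\]
Thus $\Sigma_{j,\epsilon}=\sum_i\nu_i\omega_{ij}^2z_iz_i^\top$. For $A\succeq0$, write $\Lambda(A)=\log\det(I+A^2/\theta^2)$.

\subsection{The construction}

We begin by regularizing each column. Let
\[
\bar v_j=\Sigma_{j,\epsilon}(\Sigma_{j,\epsilon}+\theta I)^{-1}v_j,\qquad
\gamma_{ij}=\omega_{ij}\ip{z_i}{(\Sigma_{j,\epsilon}+\theta I)^{-1}v_j}.
\]
Then $\|v_j-\bar v_j\|\le\|v_j\|$, and direct substitution gives
\begin{equation}\label{eq:ridge}
\bar v_j=\sum_i\nu_i\omega_{ij}\gamma_{ij}z_i,\qquad
\sum_{i,j}\nu_i\gamma_{ij}^2=\frac{\mathsf e}{\theta},\qquad
\sum_{i,j}\nu_i\omega_{ij}^2\ip{v_j-\bar v_j}{z_i}^2=\theta\,\mathsf e .
\end{equation}

The measure $Q^U_\epsilon$ is the law of the vector $g$ produced by the following four steps.

\emph{Hashing.} Assign each $j\in[d]$ to an independent uniform bucket in $[B]$, and give it an independent uniform sign $\xi_j$. Write $j\in b$ if $j$ falls in bucket $b$. Put
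\[
w_b=\sum_{j\in b}\xi_jv_j,\qquad\bar w_b=\sum_{j\in b}\xi_j\bar v_j,\qquad L^0_{ib}=\sum_{j\in b}\xi_jy_{ij}.
\]
By \eqref{eq:flat}, $L_{ib}:=L^0_{ib}+\ip{w_b}{z_i}$ equals $\sum_{j\in b}\xi_ja_{ij}$.

\emph{Coarse stage.} Draw $\hat w_b\sim N(w_b,\epsilon^{3/2}I)$ independently over $b$. Put
\[
\hat L_{ib}=L^0_{ib}+\ip{\hat w_b}{z_i},\qquad\hat p_{ib}=\hat L_{ib}^2\one\{|\hat L_{ib}|\ge t/2\}.
\]
If $\sum_b\hat p_{ib}>9$ for some $i$, reset $\hat p_{ib}=0$ for that $i$ and all $b$. Then let
\[
A_b=\sum_i\nu_i(\hat p_{ib}+\epsilon^8)z_iz_i^\top .
\]

\emph{Fine stage.} Draw $\tilde w_b\sim N\bigl(\bar w_b,\ r^2A_b(I+A_b^2/\theta^2)^{-1}\bigr)$ independently over $b$.

\emph{Output.} Put
\[
T_{ib}=\hat L_{ib}^2+2\hat L_{ib}\one\{|\hat L_{ib}|\ge2t\}\ip{\tilde w_b-\hat w_b}{z_i}.
\]
Let $T_i$ be $\max_bT_{ib}$ clipped to $[0,1]$, and output $g_i=\sqrt{\nu_i}\,(T_i-\|y_i\|_\infty^2)$.

The measure $P_\epsilon$ is produced by the same steps, but with $\hat w_b\sim N(0,\epsilon^{3/2}I)$ and $\tilde w_b\sim N(0,r^2A_b)$. It does not depend on $U$. All expectations below refer to the construction of $Q^U_\epsilon$.

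\subsection{A good event for each sample}

Define
\[
q_{ib}=\sum_{j\in b}a_{ij}^2,\qquad q^*_{ib}=\max_{j\in b}a_{ij}^2,\qquad p_{ib}=\sum_{j\in b}\omega_{ij}^2,
\]
with value $0$ for empty buckets. Let $G_i$ be the event that, for every $b$,
\[
|L_{ib}^2-q_{ib}|\le\epsilon^2,\qquad q_{ib}-q^*_{ib}\le\epsilon^2,\qquad|\hat L_{ib}-L_{ib}|\le\epsilon^{2/3}.
\]
Let $\Pi_{ib}$ be the sum of $a_{ij}^2a_{ik}^2$ over ordered pairs of distinct $j,k\in b$. Two indices collide with probability $1/B$, so $\EE\sum_b\Pi_{ib}\le1/B$. Moreover,
\[
\EE_\xi(L_{ib}^2-q_{ib})^2=2\Pi_{ib},\qquad(q_{ib}-q^*_{ib})^2\le q_{ib}(q_{ib}-q_{ib}^*)\le\Pi_{ib}.
\]
Given the hash, $\hat L_{ib}-L_{ib}$ is a centered Gaussian of variance at most $\epsilon^{3/2}$. Hence
\begin{equation}\label{eq:bad}
\PP(G_i^c)\le\frac{3}{B\epsilon^4}+2B\exp\bigl(-\tfrac12\epsilon^{-1/6}\bigr)\le C\epsilon^8 .
\end{equation}

Since $\epsilon\le2^{-12}$, we have $\epsilon^{2/3}+2\epsilon\le t/3$. So on $G_i$, the number $|\hat L_{ib}|$ is within $t/3$ of both $\sqrt{q_{ib}}$ and $\sqrt{q^*_{ib}}$. This has three consequences on $G_i$.
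\begin{enumerate}
\item[(i)] If $|\hat L_{ib}|\ge t/2$, then $\sqrt{q_{ib}}\ge|\hat L_{ib}|/3$. So $\hat p_{ib}\le9q_{ib}$ for all $b$, and sample $i$ is not reset.
\item[(ii)] If $p_{ib}>0$, then $q_{ib}\ge p_{ib}\ge t^2$ and $|\hat L_{ib}|\ge\frac23\sqrt{q_{ib}}$. So $p_{ib}\le3\hat p_{ib}$ for all $b$.
\item[(iii)] If $|\hat L_{ib}|\ge2t$, then $\sqrt{q^*_{ib}}\ge\frac56|\hat L_{ib}|\ge t$. So $\hat L_{ib}^2=\hat p_{ib}\le2p_{ib}$.
\end{enumerate}

\subsection{The relative entropy}

The vector $\bar w_b$ lies in the span of the $z_i$, which is the range of $A_b$. Data processing, the chain rule and the formula for Gaussian relative entropy give
\[
\KL(Q^U_\epsilon\|P_\epsilon)\le\EE\sum_b\Bigl(\frac{\|w_b\|^2}{2\epsilon^{3/2}}+\frac{\bar w_b^\top A_b^+\bar w_b}{2r^2}+\frac12\Lambda(A_b)\Bigr).
\]
The random signs give $\EE\sum_b\|w_b\|^2\le R^2$. By \eqref{eq:ridge}, $\bar w_b=\sum_i\nu_i\bigl(\sum_{j\in b}\xi_j\omega_{ij}\gamma_{ij}\bigr)z_i$. Applying Cauchy--Schwarz first in $i$ and then in $j$, we get
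\[
\bar w_b^\top A_b^+\bar w_b\le\sum_i\nu_i\frac{\bigl(\sum_{j\in b}\xi_j\omega_{ij}\gamma_{ij}\bigr)^2}{\hat p_{ib}+\epsilon^8}
\le\sum_i\nu_i\frac{p_{ib}}{\hat p_{ib}+\epsilon^8}\sum_{j\in b}\gamma_{ij}^2 .
\]
By (ii), the last ratio is at most $3+\epsilon^{-8}\one_{G_i^c}$. This bound does not depend on $b$, and the $\gamma_{ij}$ are not random. So \eqref{eq:ridge} and \eqref{eq:bad} give $\EE\sum_b\bar w_b^\top A_b^+\bar w_b\le C\mathsf e/\theta$. Since $\epsilon^2=r^2\theta$,
\begin{equation}\label{eq:KL}
\epsilon^2\,\KL(Q^U_\epsilon\|P_\epsilon)\le\epsilon^{1/2}R^2+C\mathsf e+r^2\theta\,\EE\sum_b\Lambda(A_b).
\end{equation}

\subsection{The approximation error}

Work on $G_i$. If $|\hat L_{ib}|<2t$, then $|T_{ib}-L_{ib}^2|\le4t\epsilon^{2/3}+\epsilon^{4/3}\le5\epsilon^{7/6}$. Otherwise
\[
T_{ib}-L_{ib}^2=2\hat L_{ib}\ip{\tilde w_b-w_b}{z_i}-(\hat L_{ib}-L_{ib})^2 .
\]
Also, $\max_bL_{ib}^2$ is within $2\epsilon^2$ of $\max_ja_{ij}^2$. Split $\tilde w_b-w_b$ at $\bar w_b$ and use (iii). Off $G_i$ the error is at most $1$, so in all cases
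\begin{equation}\label{eq:err}
\Bigl(T_i-\max_ja_{ij}^2\Bigr)^2\le\one_{G_i^c}+C\epsilon^{7/3}+C\sum_b\hat p_{ib}\ip{\tilde w_b-\bar w_b}{z_i}^2+C\sum_bp_{ib}\ip{\bar w_b-w_b}{z_i}^2 .
\end{equation}
We multiply by $\nu_i$, sum over $i$, and take expectations.

For the first sum in \eqref{eq:err}, condition on the hash and the coarse stage. Bucket $b$ contributes at most
\[
\EE(\tilde w_b-\bar w_b)^\top A_b(\tilde w_b-\bar w_b)=r^2\tr\bigl[A_b^2(I+A_b^2/\theta^2)^{-1}\bigr]\le r^2\theta^2\Lambda(A_b).
\]
For the second sum, note that $p_{ib}$ does not depend on the signs. Average over the signs and then over the buckets, using $\sum_j\omega_{ij}^2\le1$. By \eqref{eq:ridge} and \eqref{eq:flat}, the contribution is at most
\[
\sum_{i,j}\nu_i\omega_{ij}^2\ip{v_j-\bar v_j}{z_i}^2+\frac1B\sum_j(v_j-\bar v_j)^\top\Sigma(v_j-\bar v_j)\le\theta\,\mathsf e+\frac{R^2}{Br^2}.
\]
Dividing by $\theta=\epsilon^2/r^2$ and using \eqref{eq:bad}, we obtain
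\begin{equation}\label{eq:distortion}
\theta^{-1}\EE\|g-f^U\|^2\le C\Bigl(\epsilon^{1/3}R^2+\mathsf e+r^2\theta\,\EE\sum_b\Lambda(A_b)\Bigr).
\end{equation}

\subsection{The determinant term}

It remains to compare the bucket matrices $A_b$ with the axis matrices $\Sigma_j$. Suppose $0\preceq A\preceq X+Y$ with $X,Y\succeq0$. The function $\Lambda$ is increasing in each eigenvalue, and $(X+Y)^2\preceq2X^2+2Y^2$. Subadditivity of $\log\det$ and $1+2x^2\le(1+x)^4$ therefore give
\begin{equation}\label{eq:split}
\Lambda(A)\le4\log\det(I+X/\theta)+2\|Y\|_F^2/\theta^2 .
\end{equation}
Split $\Sigma_j=\Sigma_j^>+\Sigma_j^\le$ spectrally at the level $\theta$. Put
\[
\phi_{ib}=\epsilon^8+\hat p_{ib}\one_{G_i^c},\qquad E_b=\sum_i\nu_i\phi_{ib}z_iz_i^\top .
\]
By (i), $A_b\preceq X_b+Y_b$, where $X_b=9\sum_{j\in b}\Sigma_j^>$ and $Y_b=9\sum_{j\in b}\Sigma_j^\le+E_b$.

By subadditivity and $\log(1+9x)\le3\sqrt x$,
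\[
\theta\sum_b\log\det(I+X_b/\theta)\le3\sum_j\tr\chi_\theta(\Sigma_j).
\]
Next, $\sum_j\Sigma_j^\le\preceq\Sigma$ and $\|\Sigma\|_F^2\le r^{-2}$ by \eqref{eq:flat}. Averaging over the buckets gives
\[
\EE\sum_b\Bigl\|\sum_{j\in b}\Sigma_j^\le\Bigr\|_F^2\le\sum_j\|\Sigma_j^\le\|_F^2+\frac{\|\Sigma\|_F^2}{B}\le\theta\sum_j\tr\chi_\theta(\Sigma_j)+\frac1{Br^2}.
\]
Finally, $\phi_{ib}\phi_{kb}\le(\phi_{ib}^2+\phi_{kb}^2)/2$ gives
\[
\|E_b\|_F^2\le\sum_i\nu_i\phi_{ib}^2\,z_i^\top\Sigma z_i\le r^{-2}\sum_i\nu_i\phi_{ib}^2 .
\]
The reset ensures $\sum_b\hat p_{ib}\le9$. Hence $\EE\sum_b\phi_{ib}^2\le2B\epsilon^{16}+162\,\PP(G_i^c)\le C\epsilon^4$. Inserting these bounds into \eqref{eq:split} yields
\[
r^2\theta\,\EE\sum_b\Lambda(A_b)\le Cr^2\sum_j\tr\chi_\theta(\Sigma_j)+Cr^2\epsilon^2 .
\]
Together with \eqref{eq:KL} and \eqref{eq:distortion}, this proves the lemma. \qed

\section{Verification of the Gaussian mixture model}\label{app:gmm}

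\begin{proof}[Proof of Proposition \ref{prop:growth}]
Take $\Us=I$ and put $F_j(v)=\EE\|S_jv+\tau Z\|_\infty^2$. Then
\[
\Ec(U)-\Ec(I)=\frac1d\sum_j\bigl(F_j(e_j)-F_j(U^\top e_j)\bigr).
\]
Each $F_j$ is invariant under signed permutations of the coordinates. Drop the index $j$, and let $v$ be a unit vector with $v_1=\|v\|_\infty=\sqrt{1-\eta}$. We claim that
\begin{equation}\label{eq:row}
F(e_1)-F(v)\ge\sigma^2\eta/2 .
\end{equation}
This gives $\Ec(U)-\Ec(I)\ge\sigma_-^2D(U,I)/(2d)$, and the proposition follows from $\dfr^2\le20D$. Below, $M=\|Z\|_\infty$, and we use $\EE M^p\le C_p\log^{p/2}(ed)$.

Suppose $\eta>1/4$. We have $F(e_1)\ge\sigma^2$ and $F(v)^{1/2}\le\sigma\sqrt{1-\eta}+\tau(\EE M^2)^{1/2}$. The noise condition gives $F(v)\le\sigma^2(1-\eta)+\sigma^2/8$, which implies \eqref{eq:row}.

Suppose $\eta\le1/4$. Choose a unit vector $w\perp e_1$ such that the path $v(s)=\sqrt{1-s}\,e_1+\sqrt s\,w$ reaches $v$ at $s=\eta$. Put $Y_s=Sv(s)+\tau Z$ and $\psi(y)=\|y\|_\infty^2-y_1^2\ge0$. Then
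\[
F(v(s))=\sigma^2(1-s)+\tau^2+\EE\psi(Y_s).
\]
Given $S$, functions that are even in each coordinate can be integrated against the symmetrized density of $Y_s$. With $\varphi_\tau$ the density of $\tau Z$, this density is
\[
p_s(y)=\varphi_\tau(y)\,e^{-S^2/(2\tau^2)}\prod_i\cosh\bigl(Sv_i(s)y_i/\tau^2\bigr).
\]
The factor $i=1$ decreases with $s$. For the other factors, $|\tanh x|\le|x|$ gives $\partial_s\log p_s(y)\le S^2\|y\|_\infty^2/(2\tau^4)$.

If $\psi(Y_s)>0$, then $|S|(\sqrt3-1)/2\le2\tau M$. In that case $|S|\le6\tau M$ and $\|Y_s\|_\infty\le7\tau M$. Hence
\[
\frac{d}{ds}\EE\psi(Y_s)\le\frac{\EE[\psi(Y_s)S^2\|Y_s\|_\infty^2]}{2\tau^4}\le C\tau^2\EE M^6\le\frac{\sigma^2}2 .
\]
Integrating over $[0,\eta]$ proves \eqref{eq:row}.
\end{proof}

\section{Proof of Proposition \ref{prop:noise}}\label{app:noise}

Take $\Us=I$ and $\kappa=1/(384A)$. Write $x^{(j)}=x-X_je_j$ when $x=(X_1,\dots,X_d)$, and consider the disjoint cones
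\[
\mathcal C_j=\{x\ne0:\|x^{(j)}\|\le\kappa|X_j|\}.
\]
Put $f_U=\ell(\cdot,U)-\ell(\cdot,I)$ and $D_j=\ell(e_j,U)\in[0,1]$.

\emph{A pointwise expansion.} We claim that there are vectors $b_j$, depending only on $U$, with $\|b_j\|^2\le D_j$ and
\begin{equation}\label{eq:cone}
\bigl|f_U(x)-X_j^2D_j+2X_j\ip{b_j}{x^{(j)}}\bigr|\le12\kappa X_j^2D_j\qquad\text{for }x\in\mathcal C_j .
\end{equation}
Suppose $D_j\le1/4$. Let $u$ be the column of $U$ nearest to the axis of $e_j$, signed so that $\ip u{e_j}=\sqrt{1-D_j}$. Its axis is also the nearest one to every $x\in\mathcal C_j$. So
\[
f_U(x)=X_j^2D_j-2X_j\sqrt{1-D_j}\,\ip{u^{(j)}}{x^{(j)}}-\ip{u^{(j)}}{x^{(j)}}^2 ,
\]
where $u^{(j)}$ is the part of $u$ orthogonal to $e_j$. Since $\|u^{(j)}\|^2=D_j$, we can take $b_j=\sqrt{1-D_j}\,u^{(j)}$. If $D_j>1/4$, take $b_j=0$. The left side of \eqref{eq:cone} is then at most $(2\kappa+\kappa^2)X_j^2\le12\kappa X_j^2D_j$.

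\emph{Contribution of the cones.} Let $\mu_n$ be the empirical measure. Define
\[
\alpha_j=\int_{\mathcal C_j}X_j^2\,d\mu\le Am,\qquad\hat\alpha_j=\int_{\mathcal C_j}X_j^2\,d\mu_n,\qquad\Gamma_j=\int_{\mathcal C_j}X_jx^{(j)}\,d(\mu-\mu_n).
\]
By \eqref{eq:cone} and the choice of $\kappa$,
\begin{align*}
\int_{\mathcal C_j}f_U\,d(\mu-\mu_n)&\le D_j\bigl(24\kappa\alpha_j+(\alpha_j-\hat\alpha_j)_+\bigr)+2\sqrt{D_j}\,\|\Gamma_j\|\\
&\le\frac{3m}{16}D_j+\Bigl(\alpha_j-\hat\alpha_j-\frac m{16}\Bigr)_++\frac{16}m\|\Gamma_j\|^2 .
\end{align*}
On $\mathcal C_j$ we have $\|x^{(j)}\|^2=\ell(x,I)$, so $\EE\sum_j\|\Gamma_j\|^2\le V/n$. By \eqref{eq:lowertail}, the positive part has expectation at most $Am\,e^{-cm^2n/Q}$.

\emph{Contribution of the rest.} Outside the cones, $\|x\|^2\le2\ell(x,I)/\kappa^2$. Replace every point of the cones by $0$. The resulting law has fourth moment at most $2V/\kappa^2$. By Proposition \ref{prop:dev}, its contribution to $\Delta_n(U)$ is at most $\frac m{16}\delta(U,I)^2+W$ for all $U$, where $\EE W\le CA^2V/(mn)$.

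\emph{Conclusion.} We have $\sum_jD_j\le\delta^2\le\dfr^2$. So \eqref{eq:basic} and global growth give
\[
\frac m4\dfr(\Un,I)^2\le W+\sum_j\Bigl(\alpha_j-\hat\alpha_j-\frac m{16}\Bigr)_++\frac{16}m\sum_j\|\Gamma_j\|^2 .
\]
Taking expectations completes the proof. \qed

\section{Proofs of the lower bounds}\label{app:lower}

\subsection{A hypercube of frames}

Let $N=\lfloor d/2\rfloor$ and $0<\alpha\le\pi/4$. For $\omega\in\{0,1\}^N$, let $U_\omega$ rotate the $b$th coordinate plane $\operatorname{span}(e_{2b-1},e_{2b})$ by the angle $\omega_b\alpha$. Suppose we are given measures $\mu_\omega$ such that $1-\mathrm{TV}(\mu_\omega^{\otimes n},\mu_{\omega'}^{\otimes n})\ge\pi_0$ whenever $\omega$ and $\omega'$ differ in one place. Then every estimator satisfies
\begin{equation}\label{eq:assouad}
\max_\omega\EE_\omega\,\dfr(\widehat U,U_\omega)^2\ge c\,d\,\alpha^2\pi_0 .
\end{equation}
This is Assouad's argument \cite{Tsybakov}. By Lemma \ref{lem:dist}, $\dfr(U,U_\omega)^2\ge\sum_b\ell(U_\omega e_{2b-1},U)$, and the $b$th term depends only on $\omega_b$. The two candidates for $U_\omega e_{2b-1}$ make an angle $\alpha$. Their angles to the nearest axes of any $U$ add up to at least $\min\{\alpha,\pi/2-\alpha\}=\alpha$. So their two losses add up to at least $c\alpha^2$. Averaging over $\omega$ gives \eqref{eq:assouad}.

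\subsection{Proof of Theorem \ref{thm:lower}}

Let $0<\kappa\le1/60$ and $e(\phi)=(\cos\phi,\sin\phi)$. Define $\mu_\omega$ as follows. Each plane $b$ has mass $2/d$. Within it, the point is $e(\phi)$, where $\phi\in[0,\pi)$ has density
\[
\frac1\pi\bigl(1+\kappa\cos4(\phi-\omega_b\alpha)\bigr).
\]
If $d$ is odd, the remaining mass $1/d$ sits at $e_d$.

\emph{Global growth.} Fix $U$ and a plane with angle $\vartheta=\omega_b\alpha$. Let $p_1,\dots,p_d\in\RR^2$ be the projections of the columns of $U$ onto this plane, ordered so that $w_j=\|p_j\|^2$ decreases. Then $\sum_jp_jp_j^\top=I_2$, so $w_j\le1$ and $\sum_jw_j=2$. Put
\[
\eta=2-w_1-w_2,\qquad F(\phi)=\max_j\ip{p_j}{e(\phi)}^2 .
\]
Let $l_j$ be the length of the set of $\phi\in[0,\pi)$ for which $j$ is the first maximizer. The integral of $\cos^2$ over a set of length $l$ in one period is at most $(l+\sin l)/2$. Also, $w(l+\sin l)\le l+(2w-1)_+$. Hence
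\[
\frac1\pi\int_0^\pi F\le\frac12+\frac1{2\pi}\sum_j(2w_j-1)_+\le\frac12+\frac1\pi-\frac\eta{4\pi}.
\]
For the last step, the sum equals $2-2\eta$ if exactly two of the $w_j$ exceed $1/2$, and it is at most $1$ otherwise.

Next, there is an angle $\psi$ such that
\begin{equation}\label{eq:near}
\bigl|F(\phi)-\tfrac12-\tfrac12|\cos2(\phi-\psi)|\bigr|\le2\eta\qquad\text{for all }\phi .
\end{equation}
This is trivial if $\eta>1/2$. Otherwise, the matrix $[p_1\ p_2]$ has singular values in $[\sqrt{1-\eta},1]$, so it is within $\eta$ of an orthogonal matrix in operator norm. Let $\psi$ be the angle of that matrix's first column. The remaining $p_j$ have $w_j\le\eta\le1/2$, and \eqref{eq:near} follows.

Let $\mathcal J$ be the mean of $F$ under the density above. The Fourier expansion $|\cos x|=\frac2\pi+\frac4{3\pi}\cos2x-\cdots$ and \eqref{eq:near} give
\[
\mathcal J\le\frac12+\frac1\pi-\frac\eta{4\pi}+2\kappa\eta+\frac\kappa{3\pi}\cos4(\psi-\vartheta).
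\]
The frame $U_\omega$ attains $\mathcal J^\star=\frac12+\frac1\pi+\frac\kappa{3\pi}$. Therefore
\[
\mathcal J^\star-\mathcal J\ge c\kappa\bigl(\eta+1-\cos4(\psi-\vartheta)\bigr).
\]
By \eqref{eq:near}, both $1-F(\vartheta)$ and $1-F(\vartheta+\pi/2)$ are at most $2\eta+\frac14(1-\cos4(\psi-\vartheta))$. These are the two terms of $D(U,U_\omega)$ that belong to this plane. Sum over the planes, and add the atom if $d$ is odd. We obtain $\Ec(U)-\Ec(U_\omega)\ge c\kappa D(U,U_\omega)/d$. By Lemma \ref{lem:dist}, $\mu_\omega$ has global growth around $U_\omega$ with modulus $c_1\kappa/d$, for an absolute constant $c_1>0$.

\emph{Testing.} Given $m\le c_1/(60d)$, choose $\kappa=md/c_1$. Neighboring measures satisfy $\KL\le\chi^2\le64\kappa^2\alpha^2/d$. Take
\[
\alpha=\min\Bigl\{\frac\pi4,\sqrt{\frac{d}{64\kappa^2n}}\Bigr\}.
\]
Pinsker's inequality allows $\pi_0=1-1/\sqrt2$, and \eqref{eq:assouad} gives the first claim. For the second, take $m=c\min\{1/d,1/\sqrt{dn}\}$. The mean squared error is then at least $cd$, and global growth turns this into excess risk at least $cmd$. \qed

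\subsection{Proof of the lower bound in Theorem \ref{thm:gmm}}

It suffices to prove the bounds $cde^{-4n/d}$ and $c\min\{d,\tau^2d^3/n\}$ separately. We take $d_0\ge4$.

For the first, use the mixtures with $\Us=U_\omega$ and $\alpha=\pi/4$. Neighbors share components of total mass $1-2/d$. So \eqref{eq:assouad} applies with $\pi_0=(1-2/d)^n\ge e^{-4n/d}$.

For the second, consider skew-symmetric matrices with signs above the diagonal. At least half of them have operator norm at most $C\sqrt d$ \cite[Theorem 4.4.5]{Vershynin}. By Hoeffding's inequality, a Hamming ball of radius $\frac14\binom d2$ contains a fraction at most $\exp(-\frac18\binom d2)$ of them. For large $d$, greedy selection and rescaling therefore give $e^{cd^2}$ skew-symmetric matrices $\Omega$ with
\[
\|\Omega\|_{\rm op}\le1\qquad\text{and}\qquad cd\le\|\Omega-\Omega'\|_F^2\le4d\quad\text{for }\Omega\ne\Omega'.
\]
Let $0<\alpha\le1/8$. The identity
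\[
e^{\alpha\Omega}-e^{\alpha\Omega'}=\alpha\int_0^1e^{s\alpha\Omega}(\Omega-\Omega')e^{(1-s)\alpha\Omega'}\,ds
\]
shows that $\|e^{\alpha\Omega}-e^{\alpha\Omega'}\|_F$ lies between $\frac\alpha2\|\Omega-\Omega'\|_F$ and $\alpha\|\Omega-\Omega'\|_F$. Corresponding columns are within $1/4$ of each other, so the identity is the best alignment. These frames are thus pairwise $c\alpha\sqrt d$ apart in $\dfr$.

Revealing $J$ and $S_J$ can only increase relative entropy. Hence the corresponding mixtures satisfy
\[
\KL\le\frac{\sigma_+^2}{2d\tau^2}\|e^{\alpha\Omega}-e^{\alpha\Omega'}\|_F^2\le\frac{2\sigma_+^2\alpha^2}{\tau^2}.
\]
Choose $\alpha^2=c\min\{1,\tau^2d^2/n\}$ with $c$ small. Then $n\,\KL$ is at most a quarter of the logarithm of the number of frames. By Fano's inequality \cite{Tsybakov}, every test among them errs with probability at least $1/2$ for some frame, provided $d_0$ is large. The risk is therefore at least $c\alpha^2d$. \qed

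\begin{thebibliography}{99}\small
\bibitem{AC} G. Appert and O. Catoni. New bounds for $k$-means and information $k$-means. arXiv:2101.05728, 2021.
\bibitem{AB} J.-Y. Audibert and O. Bousquet. Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.} 8, 2007.
\bibitem{BLL} P. Bartlett, T. Linder and G. Lugosi. The minimax distortion redundancy in empirical quantizer design. \emph{IEEE Trans. Inform. Theory} 44, 1998.
\bibitem{BLST} M. S. Bucarelli, M. F. Larsen, C. Schwiegelshohn and M. B. Toftrup. On generalization bounds for projective clustering. arXiv:2310.09127, 2023.
\bibitem{CCF} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem{DGLY} M. D\'iaz, N. Garc\'ia Trillos, D. L\'opez-Casta\~no and C. Yang. Wasserstein approximation of measures via orthogonal frames: statistical and computational complexities. arXiv:2610.36581, 2026.
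\bibitem{FMN} C. Fefferman, S. Mitter and H. Narayanan. Testing the manifold hypothesis. \emph{J. Amer. Math. Soc.} 29, 2016.
\bibitem{JEG} A. Jung, Y. C. Eldar and N. G\"ortz. On the minimax risk of dictionary learning. arXiv:1507.05498, 2015.
\bibitem{LDZK} Y. Lei, \"U. Dogan, D.-X. Zhou and M. Kloft. Data-dependent generalization bounds for multi-class classification. arXiv:1706.09814, 2017.
\bibitem{Levrard} C. Levrard. Nonasymptotic bounds for vector quantization in Hilbert spaces. \emph{Ann. Statist.} 43, 2015.
\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem{Liu} J. Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682, 2025.
\bibitem{Maurer} A. Maurer. A vector-contraction inequality for Rademacher complexities. \emph{ALT}, 2016.
\bibitem{Tsybakov} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
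\bibitem{vdV} A. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{vH} R. van Handel. Chaining, interpolation, and convexity. \emph{J. Eur. Math. Soc.} 20, 2018.
\bibitem{Vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
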